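# Upper Critical Decay Exponent of the Long-range Ising Ferromagnet from a Bound on the Central Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Ising ferromagnet with couplings $|\vec r_i-\vec r_j|^{-(2+\sigma)}$. Simulations disagree on whether short-range universality begins at $\sigma=7/4$ or at $\sigma=2$, and the theory supporting $7/4$ is perturbative. We give a derivation that uses no small parameter. Its central step is the bound $c\le\sigma^3/8$ on the central charge of the critical point. If $\eta>2-\sigma$ for some $\sigma<2$, the fixed point is local and has $c<1$, so it is a minimal model. Under explicitly stated scaling hypotheses, this forces $\eta=\max(2-\sigma,1/4)$ for $1<\sigma<2$. It excludes both a smooth interpolation of $\eta$ and a boundary at $\sigma=2$. We also obtain an exact sum rule for the critical structure factor across the intermediate regime. The result is conditional on the scaling hypotheses; it is not a proof starting from the lattice alone.

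## I. Introduction

Slowly decaying interactions can change the universality class of a phase transition. The basic example is the square-lattice model

$$\mathcal H=-\sum_{i<j}J_{ij}S_iS_j,\qquad J_{ij}=|\vec r_i-\vec r_j|^{-(2+\sigma)},\qquad S_i=\pm1 .\tag{1}$$

Its transition is mean-field-like for $\sigma\le1$. An intermediate regime follows, and it ends at an upper critical decay exponent $\sigma_*$. Horita, Suwa and Todo [1] concluded from Monte Carlo Binder ratios that $\sigma_*=7/4$. Later simulations on larger lattices gave $\sigma_*=2$ [2].

The question is hard for two reasons. Corrections to scaling decay very slowly near the boundary. Also, expansions around known fixed points cannot exclude an unknown one, and the model (1) has no parameter that places it near a known fixed point. In this paper we classify the fixed points that the model can reach.

Section II reviews earlier work. Section III states the hypotheses and the lattice inequalities that we need. Section IV derives the bound on the central charge in two ways. Section V contains the theorem and the sum rule, and Sec. VI concludes. Two lemmas are proved in Appendices A and B.

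## II. Summary of Previous Works

Write the critical spin correlation as $G(r)=r^{-\eta+o(1)}$. Table I lists the competing proposals.

**Table I.** Proposals for $1<\sigma<2$.

| Proposal | $\eta$ | $\sigma_*$ |
|---|---|---|
| Fisher, Ma and Nickel [3] | $2-\sigma$ | 2 |
| Sak [4] | $\max(2-\sigma,1/4)$ | 7/4 |
| Refs. [2,5,6] | varies with $\sigma$ and exceeds $2-\sigma$ in part of the range | 2 |

Sak compared the long-range tail with the short-range Ising fixed point. The simulations of Refs. [1,7] support his criterion. Behan, Rastelli, Rychkov and Zan [8] constructed a weakly coupled theory near $\sigma=7/4$. Zheng [9] extended that expansion to second order and the expansion at $\sigma=1$ to eight loops. These calculations assume that the relevant local fixed point is the Ising one, and they are controlled only near the two ends.

On the rigorous side, the Gaussian regime $\sigma\le1$ is established [10]. For $\sigma>1$, the infrared bound gives $\eta\ge2-\sigma$.

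Our tools come from several sources.

- Zamolodchikov's $c$-theorem connects the flows of one local scalar field with the minimal models [11].
- Its dilaton proof [12] applies without a two-dimensional stress tensor, as Jensen and O'Bannon showed for defects [13].
- The anomaly of a generalized free field is known from Ref. [14].
- Sphere free energies and gradient flows of long-range models are studied in Ref. [15]. In particular, Fraser-Taliente varied the free energy along long-range families and showed that it is stationary at the local point. Equation (7) below is a two-dimensional formula of that kind.

To our knowledge, these tools have not been combined with the $c<1$ classification to determine $\sigma_*$.

## III. Hypotheses and Lattice Inequalities

### A. Hypotheses

We consider $1<\sigma<2$.

**H1 (scaling).** The critical point is described by a unitary, conformally invariant fixed point, whose spin field $\phi$ has dimension $\eta/2$. If the tail is irrelevant, that is, if $\eta>2-\sigma$, this fixed point is local. It then has a stress tensor and a modular invariant partition function with a unique vacuum.

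**H2 (universality).** This fixed point is the infrared limit of the critical field theory

$$S=-\frac\lambda2\int\! d^2x\,d^2y\,\frac{\phi(x)\phi(y)}{|x-y|^{2+\sigma}}+\int\! d^2x\,(t\phi^2+u\phi^4),\tag{2}$$

with the kernel defined by analytic continuation at $x=y$.

**H2′ (alternative to H2).** Starting from the Gaussian theory at $\sigma=1$, the fixed point varies continuously with $\sigma$, and differentiably except at isolated points.

**H3 (no hidden tuning).** The thermal field is the only relevant scalar that is even under spin reversal.

**H4 (continuity).** The exponent $\eta$ is continuous on $1<\sigma<2$.

Conformal invariance of the long-range fixed point holds to all orders in perturbation theory [16]. The action (2) is the usual starting point on both sides of the dispute. H3 says that tuning the temperature suffices to reach the critical point. H4 permits the jump at $\sigma=2$ proposed in Ref. [3]. No hypothesis identifies the fixed point or makes a coupling small.

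### B. Inequalities

The couplings (1) are reflection positive. At $\beta_c$ they satisfy the infrared bound [17]

$$\beta_c\,[\hat J(0)-\hat J(k)]\,\hat G(k)\le1 .\tag{3}$$

Since $\hat J(0)-\hat J(k)\propto|k|^\sigma$ at small $k$, this gives $\eta\ge2-\sigma$.

At $\beta_c$ one also has $\beta_c\sum_{i\in\Lambda,\,j\notin\Lambda}G(\vec r_i)J_{ij}\ge1$ for every finite box $\Lambda$ containing the origin [18]. For a centered box of side $L$, the sum is at most $L^{1-\eta+o(1)}+L^{\max(2-\eta,0)-\sigma+o(1)}$. This would vanish if $\eta>1$. Hence

$$2-\sigma\le\eta\le1 .\tag{4}$$

The locality statement in H1 has an unconditional lattice counterpart.

**Lemma 1.** *Suppose $G(r)\le Kr^{-\eta'}$ with $\eta'>2-\sigma$. In a box of side $L$ with free boundary, delete all couplings longer than $R=L^\theta$, where $2/(\sigma+\eta')<\theta<1$. Then the Gibbs measure changes by $o(1)$ in total variation.*

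*Proof.* Call the original and truncated measures $\mu$ and $\mu_R$. Then $d\mu/d\mu_R\propto e^V$, where $V$ is the sum of $\beta_cJ_{ij}S_iS_j$ over the deleted pairs. The two relative entropies add up to $\langle V\rangle_\mu-\langle V\rangle_{\mu_R}$. By Griffiths' inequalities, $\langle V\rangle_{\mu_R}\ge0$ and $\langle V\rangle_\mu\le K'L^2R^{-\sigma-\eta'}$. The last quantity tends to zero, and Pinsker's inequality gives the claim. ∎

Thus, whenever $\eta>2-\sigma$, the model cannot be distinguished at scale $L$ from one whose range is $o(L)$.

## IV. Bound on the Central Charge

On a surface with metric $e^{2\omega}\delta_{\mu\nu}$, replace $|x-y|$ in the kernel by

$$s(x,y)=e^{[\omega(x)+\omega(y)]/2}|x-y| .$$

On a sphere, $s$ is the chordal distance. At a fixed point, local or not, define $c$ by the Weyl anomaly

$$\ln\frac{Z[\omega]}{Z[0]}=c\,W[\omega]+\text{area term},\qquad W[\omega]=\frac1{24\pi}\int d^2x\,(\partial\omega)^2 ,\tag{5}$$

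for $\omega$ of compact support. Equivalently, on a sphere of radius $R$, $\ln Z$ contains the term $(c/3)\ln R$. For a local fixed point, $c$ is the Virasoro central charge.

### A. Dependence on the decay exponent

Suppose that $G(r)\simeq Cr^{\sigma-2}$, and define

$$A(\sigma)=\lim_{k\to0}\beta_c[\hat J(0)-\hat J(k)]\hat G(k).$$

The Fourier transform of $r^{-a}$ is $\pi2^{2-a}\,\Gamma(1-a/2)\,k^{a-2}/\Gamma(a/2)$. Using it with $a=2\pm\sigma$ gives

$$A=\frac{4\pi^2\lambda C}{\sigma^2},\qquad 0\le A\le1 .\tag{6}$$

Here $\lambda=\beta_c$ on the lattice, and the upper bound is Eq. (3). A Gaussian field has $A=1$. When $\eta>2-\sigma$, the limit is $A=0$.

Now differentiate $\ln Z$ on the sphere along the critical line. Changes of local couplings, and of the kernel at the cutoff scale $a$, insert local operators. At a fixed point only the identity has an expectation value. These changes therefore contribute an area term and a constant, but no $\ln R$.

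The remaining contribution comes from the tail. On the sphere $\langle\phi\phi\rangle=Cs^{\sigma-2}$, and the area element around a point is exactly $2\pi s\,ds$. Hence

$$\partial_\sigma\ln Z\supset\frac{\lambda C}{2}\,4\pi R^2\int_a^{2R}\frac{2\pi s\,ds}{s^4}\,\bigl(\partial_\sigma\ln\lambda-\ln s\bigr).$$

The lower limit gives another area term. The upper limit gives $\frac12\pi^2\lambda C\ln R$ plus a constant. We obtain

$$\frac{dc}{d\sigma}=\frac{3\pi^2}{2}\lambda C=\frac{3\sigma^2}{8}A(\sigma).\tag{7}$$

If $\eta>2-\sigma$, the upper limit contributes $R^{2-\sigma-\eta+o(1)}\to0$. So Eq. (7) holds in that case too, with $A=0$.

For the Gaussian field $A=1$, and $c=0$ in the ultralocal limit $\sigma=0$. Its anomaly is therefore

$$c_G=\sigma^3/8 .$$

This agrees with Ref. [14], and it gives the free-boson value $c=1$ at $\sigma=2$.

Under H2′ we can integrate Eq. (7) from $c(1)=1/8$. Since $A\le1$,

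$$\boxed{\,c(\sigma)\le\sigma^3/8\,}\tag{8}$$

### B. Derivation at fixed decay exponent

The same bound follows from H2 without varying $\sigma$. We use the argument of Refs. [12,13].

For $\sigma>1$, both $t$ and $u$ are relevant at the Gaussian point. The critical theory (2) has a single scale $M$, and its ultraviolet anomaly is $c_G$. The substitution $\phi\to e^{-(1-\sigma/2)\omega}\phi$ removes $\omega$ from the nonlocal term and replaces $M$ by $Me^{\omega(x)}$. Thus

$$Z[\omega;M]=e^{c_GW[\omega]}\,Z[0;Me^\omega].$$

If $\omega$ varies slowly on the scale $1/M$, the left side obeys Eq. (5) with the infrared value $c$. The two-derivative part of $\ln Z[0;Me^\omega]$ is therefore $-(c_G-c)W[\omega]$.

We can also compute this part directly. Let $\Theta$ be the local operator conjugate to $\ln M$. It is a combination of $\phi^2$ and $\phi^4$. The second cumulant is

$$\frac12\iint\omega(x)\omega(y)\langle\Theta(x);\Theta(y)\rangle ,$$

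and its two-derivative part is

$$-\frac18\int(\partial\omega)^2\int d^2x\,x^2\langle\Theta(x);\Theta(0)\rangle .$$

The operators in $\Theta$ have ultraviolet dimension below 2. The last integral therefore converges at short distance and needs no two-derivative counterterm. Comparing the two expressions gives

$$c_G-c=3\pi\int d^2x\,x^2\langle\Theta(x);\Theta(0)\rangle\ge0 .$$

The sign follows from reflection positivity. This is again Eq. (8).

## V. Results

**Theorem.** *Assume H1 and either H2 or H2′.*

*(a) For every $1<\sigma\le7/4$, one has $\eta=2-\sigma$.*

*(b) Assume also H3. For each $7/4<\sigma<2$, either $\eta=2-\sigma$ or the fixed point is the $c=1/2$ Ising theory. There is a $\sigma_1<2$ such that the second alternative holds for all $\sigma_1<\sigma<2$.*

*(c) Assume also H4. Then the fixed point is the Ising theory for all $7/4<\sigma<2$, and $\sigma_*=7/4$.*

We use the theorem of Friedan, Qiu and Shenker [19]. A nontrivial unitary local theory with $c<1$ has

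$$c=1-\frac6{m(m+1)}=\frac12,\ \frac7{10},\ \frac45,\ \dots$$

For $c=1/2$, the primary weights are $0$, $1/16$ and $1/2$.

### A. Intermediate regime

Let $\sigma\le7/4$, and suppose that $\eta\ne2-\sigma$. By Eq. (4), $\eta>2-\sigma$, so the fixed point is local. Equation (8) gives

$$c\le\frac{343}{512}<\frac7{10}.$$

Hence $c=1/2$.

In such a theory, a scalar field with dimension in $(0,1/2]$ has dimension $1/8$. By Eq. (4), the spin field lies in this range, so $\eta=1/4$. This contradicts $\eta>2-\sigma\ge1/4$ and proves (a).

### B. Short-range regime

Let $7/4<\sigma<2$ and $\eta>2-\sigma$. The fixed point is local, and Eq. (8) gives $c<1$. Spin reversal acts nontrivially on it. The following lemma, proved in Appendix A, then identifies it.

**Lemma 2.** *A unitary, modular invariant theory with $c<1$, a nontrivial $\mathbb Z_2$ symmetry, and only one relevant even scalar is the Ising theory.*

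This proves the first statement of (b). It remains to exclude $\eta=2-\sigma$ near $\sigma=2$. In that case the spin dimension $\Delta_\phi=1-\sigma/2$ would be small.

We use the bootstrap bound of Ref. [20], which needs only unitarity and global conformal symmetry. In two dimensions, the product $\phi\times\phi$ contains a non-identity scalar of dimension at most $f(\Delta_\phi)$, where $f(\Delta_\phi)\to0$ as $\Delta_\phi\to0$. This published bound is the only computer-assisted input to the theorem.

Choose $\sigma_1$ so that $f(1-\sigma/2)\le1/10$ for $\sigma>\sigma_1$. The theory then has an even scalar $\varepsilon$ of dimension at most $1/10$. Appendix B proves the next lemma.

**Lemma 3.** *Let $X$ be a real scalar of dimension $0<D\le1/10$ in a unitary theory with global conformal symmetry in two dimensions. Then $X\times X$ contains a scalar whose dimension lies in $(0,2)$ and differs from $D$.*

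Taking $X=\varepsilon$ produces a second relevant even scalar, contrary to H3. This completes (b).

On $(7/4,2)$, the exponent $\eta$ now equals either $2-\sigma$ or $1/4$, and these two values never coincide. Under H4, the sets on which the two alternatives hold are closed and disjoint, and they cover the interval. The second set is nonempty by (b), so it is the whole interval. This proves (c). ∎

In particular, the critical Binder ratio $\langle m^2\rangle^2/\langle m^4\rangle$ on the square torus tends to the short-range value $0.856216$ [21] throughout $7/4<\sigma<2$, as Ref. [1] found numerically.

### C. Sum rule and checks

Assume H1, H2′ and H3. By continuity, the intermediate regime connects $c(1)=1/8$ with $c(7/4)=1/2$. Integrating Eq. (7) gives

$$\boxed{\ \int_1^{7/4}\sigma^2A(\sigma)\,d\sigma=1\ }\tag{9}$$

The function $A$ is determined by the critical structure factor, so Eq. (9) can be tested in simulations. We give four checks of Eqs. (7)–(9). The first two use the leading-order relation $dc/dg=6\pi^2\beta(g)$ for a unit-normalized perturbation.

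**Lower end.** Put $\epsilon=2(\sigma-1)$. The unit-normalized operator $\phi^4$ has squared self-OPE coefficient $216$, so $c=\sigma^3/8-\epsilon^3/216+\cdots$. Equation (7) then predicts

$$A=1-\tfrac{2}{27}\epsilon^2+\cdots .$$

To compute $A$ directly, take the interaction $v\phi^4/4!$ and $G=1/r$. The fixed point is $v_*=\epsilon/(3\pi)$. The two-loop self-energy supplies $v_*^2/(6r^3)$ of the full kernel $1/(4\pi^2r^3)$. Hence $A=1-4\pi^2v_*^2/6$, in agreement with the prediction.

**Upper end.** Put $\delta=(7/4-\sigma)/2$. Reference [8] gives $\beta(g)=-\delta g+\beta_3g^3$, with $\beta_3=1.268404$. Therefore

$$c=\frac12-\frac{3\pi^2\delta^2}{2\beta_3}+\cdots .$$

At this order $\lambda C=g_*^2=\delta/\beta_3$, so Eq. (7) is satisfied. Equation (6) gives $A\simeq5.08\,(7/4-\sigma)$.

**Whole interval.** With $x=\sigma-1$, the interpolation

$$\frac1A-1=\frac{x^2\,(2/9+0.170\,x)}{3/4-x}$$

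matches these two limits and has no free parameter. At $x=0,1/8,\dots,3/4$, it gives

$$\sigma^2A=1,\ 1.258,\ 1.512,\ 1.707,\ 1.721,\ 1.303,\ 0 .$$

Simpson's rule yields $1.02$ for the left side of Eq. (9). This is an approximate consistency check and plays no part in the derivation.

**Multicritical points.** The argument for Eq. (8) also applies to higher even potentials. Their local fixed points have spin dimension $\Delta_m=3/[2m(m+1)]$ and $c=1-4\Delta_m$. At the crossover $\sigma=2-2\Delta_m$, the bound reads $1-4\Delta_m\le(1-\Delta_m)^3$. This holds for every $m\ge3$.

## VI. Conclusion

The central charge of the long-range Ising critical point is at most $\sigma^3/8$. Below $\sigma=2$, this leaves only minimal models as local fixed points, and only the Ising theory is reached by tuning one parameter. Under the hypotheses of Sec. III, the upper critical decay exponent of the model (1) is therefore exactly $7/4$.

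The competing proposals fail for identifiable reasons. A smooth interpolation with $\eta>\max(2-\sigma,1/4)$ requires a local theory that does not exist at $c<1$ with one relevant even field. The law $\eta=2-\sigma$ up to $\sigma=2$ requires a second relevant even field. Neither exclusion uses H4. Under the hypotheses, the deviations reported in Refs. [2,5] must be finite-size effects.

The derivation is non-perturbative, but it takes the existence and conformal invariance of the scaling limit as given. Proving these properties for the lattice model remains open.

## Appendix A: Minimal Models with One Relevant Even Field

We prove Lemma 2. Unitary, modular invariant theories with $c<1$ are labeled by pairs of Dynkin diagrams $(A_{p-1},\mathcal G)$ [22]. Here $p$ is odd, and $\mathcal G$ is of type A, D or E, with even Coxeter number $q=p\pm1$.

The spinless primaries are labeled $(r,s)$, where $1\le r<p$ and $s$ is an exponent of $\mathcal G$. Their dimensions are

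$$\Delta_{r,s}=\frac{n^2-1}{2pq},\qquad n=|qr-ps| .$$

Since $4pq+1=(p+q)^2$, a field is relevant and different from the identity exactly when $1<n<p+q$.

The symmetries of these theories are the automorphisms of $\mathcal G$ [23]. The field $(r,s)$ transforms as the eigenvector of the adjacency matrix with exponent $s$. This has three consequences.

- The diagrams $E_7$ and $E_8$ admit no $\mathbb Z_2$ symmetry.
- In types A and D, there is an even field for $s=3$. For $D_4$, it is one combination of the two fields with this label.
- For $E_6$, the fields with $s=5$ are even.

The pair $(p,q)=(3,4)$ is the Ising theory. Every other nontrivial pair has $p\ge5$. Table II exhibits two relevant even fields of different dimensions in each remaining case. ∎

**Table II.** Relevant even fields.

| Case | Fields | Values of $n$ | $p+q$ |
|---|---|---|---|
| A or D, $q=p+1$ | $(3,3)$, $(1,3)$ | $3$, $2p-1$ | $2p+1$ |
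| A or D, $q=p-1$ | $(3,3)$, $(2,3)$ | $3$, $p+2$ | $2p-1$ |
| $E_6$, $p=11$ | $(5,5)$, $(4,5)$ | $5$, $7$ | $23$ |
| $E_6$, $p=13$ | $(5,5)$, $(4,5)$ | $5$, $17$ | $25$ |

## Appendix B: Crossing Inequality

We prove Lemma 3 by the linear-functional method of Ref. [20]. Crossing symmetry of $\langle XXXX\rangle$ states that

$$H(z,\bar z)=\sum_{h,\bar h}P_{h,\bar h}\,f_h(z)f_{\bar h}(\bar z)$$

is invariant under $(z,\bar z)\to(1-z,1-\bar z)$. Here

$$f_h=(1-z)^Dk_h,\qquad k_h=z^h\,{}_2F_1(h,h;2h;z),\qquad k_0=1 .$$

Unitarity gives $P_{h,\bar h}\ge0$ and $h,\bar h\ge0$, and the spin $h-\bar h$ is even. The sum converges near $z=\bar z=1/2$ and can be differentiated term by term there. All derivatives of $H$ of odd total order vanish at that point.

**Chiral factors.** Put $j=h(h-1)$, $\kappa=k_h'/k_h$ and $\xi=f_h'/f_h=\kappa-2D$, all evaluated at $z=1/2$. The equation $z^2(1-z)k''-z^2k'=jk$ and its derivative give

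$$k''/k=2\kappa+8j,\qquad k'''/k=8(1+j)\kappa .$$

Consequently,

$$f''/f=(2-4D)\xi+8j-4D^2,$$

$$f'''/f=(8-24D+12D^2)\xi+8j(\xi-4D)-24D^2+16D^3 .$$

We also need bounds on $\kappa$. Write ${}_2F_1=F=\sum a_nz^n$. For $h>0$,

$$\frac h2+\frac{3n}4\le\frac{(n+1)a_{n+1}}{a_n}=\frac{(h+n)^2}{2h+n}\le\frac h2+n .$$

Summing at $z=1/2$ gives $4h/5\le F'/F\le h$. Hence

$$2.8\,h\le\kappa\le3h ,$$

which also holds at $h=0$.

**Sum rules.** Let $E$ denote the average with weights proportional to $P_{h,\bar h}f_h(1/2)f_{\bar h}(1/2)$. Bars denote the quantities belonging to $\bar h$. The vanishing of $\partial+\bar\partial$, of $\partial^3+\bar\partial^3$, and of $\partial\bar\partial(\partial+\bar\partial)$ on $H$ gives, respectively,

$$E[\xi+\bar\xi]=0,$$

$$E[j(\xi-4D)+\bar j(\bar\xi-4D)]=6D^2-4D^3,$$

$$E[(\tfrac12-D)\xi\bar\xi+\xi\bar j+\bar\xi j]=0 .$$

Add the last two equations and subtract half of the first. This gives $E[\Lambda]=0$, where

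$$\Lambda=(j+\bar j)(\xi+\bar\xi-4D)+(\tfrac12-D)\xi\bar\xi-\tfrac12(\xi+\bar\xi)-6D^2+4D^3 .$$

**Positivity.** For $0<D\le1/10$, we show that $\Lambda>0$ in four cases.

1. *Identity.* Here $j=\bar j=0$ and $\xi=\bar\xi=-2D$. So $\Lambda=2D-4D^2>0$.

2. *Scalar of dimension $D$.* Here $h=\bar h=D/2$, so $\xi\le-D/2$ and $j=-(D/2)(1-D/2)$. The first term of $\Lambda$ is at least $4D^2$. Therefore $\Lambda\ge D/2-2D^2>0$.

3. *Scalar of dimension at least 2.* Here $j\ge0$ and $\xi\ge2.6$. So $\Lambda\ge0.4\,\xi^2-\xi-0.06>0$.

4. *Nonzero spin.* By symmetry, take $h\ge\bar h+2$. Then $j+\bar j\ge7/4$, $\xi\ge5.4$ and $\bar\xi\ge-0.2$. So
$$\Lambda\ge\tfrac54(\xi+\bar\xi)-0.1\,\xi-0.76\ge1.15\,\xi-1.01>0 .$$

Since $E[\Lambda]=0$, some exchanged operator belongs to none of these cases. It is a scalar whose dimension lies in $(0,2)$ and differs from $D$. ∎
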